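\documentclass[aps,pra,onecolumn,nofootinbib,a4paper]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OG}{O_\Gamma}
\newcommand{\kb}{\bar\kappa}

\begin{document}

\title{Efficient and error-tolerant universal quantum dynamics from two 2-local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that global switching between two 2-local Hamiltonians on a chain of $n$ qubits can remain efficiently universal when neither Hamiltonian is built correctly. One of our Hamiltonians is a sum of single-qubit terms, the other is an Ising chain, and all coefficients are integers between 1 and 8. Each may suffer an arbitrary, unknown, static perturbation of short range. We give polynomially many switching times, independent of the perturbation, which implement any circuit of $S$ gates to accuracy $\epsilon$, up to a weak quasi-local change of basis. If the signs of the two controls can be reversed, the tolerated perturbation per qubit is a constant, independent of $n$, $S$ and $\epsilon$. With forward evolution alone it is $1/\mathrm{polylog}(nS/\epsilon)$. The scheme uses no measurement, reset or ancilla. The change of basis can be undone if the perturbation is known, and does not obstruct computation if it is unknown. Whether forward evolution alone admits a constant threshold is left open.
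\end{abstract}

\maketitle

\section{Introduction}

How little control does a many-qubit system need in order to compute, and how accurately must such a system be built? Hill and Haselgrove \cite{HH08} examined an extreme case of the first question, in which the experimenter sets only two numbers:
\begin{equation}
H_{tot}(t)=h_1(t)H_1+h_2(t)H_2,\qquad h_1(t),\,h_2(t)\ge 0 . \label{htot}
\end{equation}
They found a universal pair in which $H_1$ acts on single qubits and $H_2$ is an Ising chain. Their switching scheme takes a time exponential in the number $n$ of qubits, and needs coefficients that are exponentially precise. They asked whether controls this simple can be used both efficiently and with tolerance to noise.

We answer this question for static errors. Suppose that the device actually supplies
\begin{equation}
\tilde H_1=H_1+V_1,\qquad \tilde H_2=H_2+V_2, \label{actual}
\end{equation}
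where $V_1$ and $V_2$ are unknown sums of short-range terms, of strength $\lambda$ per qubit. These terms may vary from site to site, involve several qubits, and fail to commute with $H_1$, $H_2$ and each other. Every pulse switches on order $n$ unknown errors, and there is no local control with which to compensate any of them. For an unprotected scheme of duration $T$ the general error bound is $O(\lambda nT)$, so $\lambda$ must shrink polynomially with the size of the computation.

We give a scheme of polynomial length which tolerates an inverse-polylogarithmic $\lambda$ within the model of \eq{htot}. If $h_1$ and $h_2$ may also be negative, it tolerates a \emph{constant} $\lambda$. In that case there is a ball of pairs of local Hamiltonians, with radius independent of $n$, all of whose members are efficiently universal.

Much is known about global control with exact Hamiltonians. Efficient schemes with several global controls were given by Benjamin \cite{Ben01}, Raussendorf \cite{Rau05}, Fitzsimons and Twamley \cite{Fit06}, and Cesa and Pichler \cite{CP23}. Lloyd \cite{Llo18} showed how to compute by alternating two Hamiltonians on a line, and Werner \cite{Wer26} proved that an Ising model with one global transverse field simulates circuits with polynomial overhead in time, qubits and coupling strength. Lie-algebraic conditions for universality appear in \cite{Llo95,MBZ20,Hu25}. Efficiency without errors is therefore not the new point here. As for errors, Aiudi \emph{et al.}\ \cite{Aiu25} found that a few percent of static disorder can ruin a globally driven device, and restored its operation numerically with pulses tailored to the disorder. Error correction is possible with global or minimal control \cite{Kay07,Fit07,Men26,PHP26}, but it relies on resets or measurements, which \eq{htot} does not provide. Composite pulses \cite{BHC04,TMB10} remove amplitude errors. Dynamically corrected gates \cite{KV09,KLV10} treat general errors, but start from a universal set of local controls and reach an accuracy limited by the error strength. We know of no earlier proof that purely unitary global control tolerates general perturbations beyond the inverse-polynomial level.

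Our method borrows several ideas. Averaging errors over a group is the principle of dynamical decoupling \cite{VKL99}, and averaging to find a common change of basis follows Kazhdan's treatment of approximate representations \cite{Kaz82}. The construction of inverses from faulty Pauli pulses adapts Eulerian decoupling \cite{VK03} and the refocusing and self-correcting sequences of \cite{SCHL16,BG21}. The local norms are of the kind used by Abanin \emph{et al.}\ \cite{ADHH17}. We combine these in a Newton iteration whose convergence is uniform in $n$, and in which the two global controls acquire finer spatial resolution as they become more accurate.

Section~\ref{sec:two} defines the Hamiltonians, states the results, and treats the error-free case. Section~\ref{sec:method} constructs the switching times and proves the two theorems. Section~\ref{sec:basis} deals with the change of basis, and Section~\ref{sec:end} concludes.

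\section{The two Hamiltonians} \label{sec:two}

Label the qubits $0,\dots,n-1$. Our Hamiltonians contain a fixed pattern of bits $s_j$. Write $j\ge1$ as $2^vu$ with $u$ odd, and set $l(j)=2v+1$ if $u\equiv1$ and $l(j)=2v+2$ if $u\equiv 3\pmod 4$. Let
\begin{equation}
s_0=1,\qquad s_j=\lfloor j/2^{l(j)}\rfloor \bmod 2\quad(j\ge1).
\end{equation}
Thus each site stores one binary digit of its own address. We take
\begin{equation}
H_1=\sum_{j=0}^{n-1}2^{\,j\bmod 4}X_j,\qquad
H_2=\sum_{j=0}^{n-1}(1+4s_j)Z_j+2\sum_{j=0}^{n-2}Z_jZ_{j+1}. \label{hams}
\end{equation}
A \emph{word} of length $L$ is a product
\begin{equation}
w=e^{-it_1\tilde H_{i_1}}\,e^{-it_2\tilde H_{i_2}}\cdots e^{-it_L\tilde H_{i_L}},\qquad i_k\in\{1,2\},\quad |t_k|\le\pi .
\end{equation}
It takes time at most $\pi L$. It is \emph{positive} if every $t_k\ge0$, and is then an instance of \eq{htot}. Otherwise it is \emph{signed}, and uses the values $h_i=-1$ as well. We ignore global phases of unitaries, and multiples of the identity in Hamiltonians.

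Errors will be measured per qubit. For $\kappa>0$ let
\begin{equation}
\|A\|_\kappa=\min\ \max_x\sum_{I\ni x}e^{\kappa|I|}\|A_I\| ,
\end{equation}
where the minimum is over decompositions $A=\sum_IA_I$ into operators supported on intervals $I$ of the chain. A \emph{path} for a unitary $U$ is a piecewise continuous Hamiltonian $G(s)$ which generates $U$. The path has \emph{size} $\int\|G(s)\|_\kappa\,ds$ and \emph{integral} $\int G(s)\,ds$. We write $|U|_\kappa$ for the infimum of the sizes. When unitaries are multiplied their paths can be concatenated, so sizes and integrals add. Note that $\|A\|\le n\|A\|_\kappa$ and $\|U-1\|\le n|U|_\kappa$.

\begin{theorem}[signed words]\label{thm:signed}
Fix $\mu,\eta>0$. There is a constant $\lambda>0$ with the following property. For all $n$, $S$ and $0<\epsilon<1$, and every circuit $U$ of at most $S$ two-qubit gates, there is a signed word $w$ of length $\poly(nS/\epsilon)$ such that, whenever $\|V_1\|_\mu,\|V_2\|_\mu\le\lambda$,
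\begin{equation}
\|w-WUW^\dagger\|\le\epsilon \label{goal}
\end{equation}
for a unitary $W$ with $|W|_{\mu/4}\le\eta$. The switching times do not depend on $V_1,V_2$. The unitary $W$ depends on $V_1,V_2,n,S,\epsilon$, but not on the circuit.
\end{theorem}

\begin{theorem}[positive words]\label{thm:pos}
Fix $r\ge1$ and $\eta>0$. There is a constant $c$ with the following property. Let each $V_i$ be a sum of terms acting on at most $r$ consecutive qubits, and let the norms of the terms at any one qubit add up to at most $[\log(8nS/\epsilon)]^{-c}$. Then the conclusion of Theorem~\ref{thm:signed} holds with a positive word, and with $|W|_1\le\eta$.
\end{theorem}

Theorem~\ref{thm:pos} also covers a stray term that is always on, since such a term can be added to both $V_1$ and $V_2$. The unitary $W$ cannot be omitted from either theorem. Indeed, the perturbation may be a small rotation of one qubit, $\tilde H_i=WH_iW^\dagger$, and then every word is conjugated by $W$.

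We first consider the error-free case. For a power of two $p\ge4$ and a residue $\alpha$ modulo $p$, put
\begin{equation}
X_{[\alpha]}=\sum_{j\equiv\alpha}X_j,\quad Z_{[\alpha]}=\sum_{j\equiv\alpha}Z_j,\quad
M_{[\alpha]}=\sum_{j\equiv\alpha}s_jZ_j,\quad B_{[\alpha]}=\sum_{j\equiv\alpha}Z_jZ_{j+1}.
\end{equation}
The sums run over those sites or bonds that are present. We call these operators and their negatives the \emph{generators of period $p$}, and regard them as labelled by type, residue and sign even if the sum is empty. Each generator $A$ is an integer combination of commuting Pauli operators $P_j$, $j\equiv\alpha$, where $P_j$ is $X_j$, $Z_j$ or $Z_jZ_{j+1}$ according to the type. It is also a sum $A^0+A^1$ of two generators of period $2p$, its \emph{halves}. The bits $s_j$ let us tell the halves apart by looking only a distance $O(\sqrt p)$ along the chain.

\begin{lemma}\label{lem:split}
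For each generator $A$ of period $p$ there is a Pauli operator $\Pi$ with $\Pi A\Pi=\pm(A^0-A^1)$, the sign being known. It is a product of $O(d)$ evolutions under generators of period $d$, and $O(1)$ under generators of period $4$, where $4\le d\le\min(p,3\sqrt p)$.
\end{lemma}

\begin{proof}
Let $p=2^l$ and $d=2^{\lceil l/2\rceil+1}$. The sites $i\ge1$ with $l(i)=l$ form one nonzero residue class modulo $d$. Choose $0\le f<d$ so that $\alpha-f$ lies in this class.

With generators of period $d$ we can apply any one-qubit unitary to a residue class modulo $d$. We can also swap across all bonds of a class, since a swap is $e^{-i\pi(XX+YY+ZZ)/4}$. Here $XX$ and $YY$ are obtained from $ZZ$ by one-qubit conjugations, which cancel wherever a bond is absent. Let $T$ perform such swaps on the bond classes $\alpha-f,\dots,\alpha-1$ in turn. For each site $j\equiv\alpha\pmod d$ it carries qubit $j-f$ to $j$, or carries qubit $0$ to $j$ if $j<f$.

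The operator $\prod_iZ_i^{s_i}$ is a product of the four evolutions $e^{-i\pi M_{[\beta]}/2}$ of period $4$. Its conjugate $\Pi_0=T(\prod_iZ_i^{s_i})T^\dagger$ is again a product of $Z$'s. At a site $j\equiv\alpha\pmod p$, the exponent of $Z_j$ in $\Pi_0$ is
\[
\lfloor (j-f)/p\rfloor=\lfloor j/p\rfloor+\lfloor(\alpha-f)/p\rfloor \pmod 2 .
\]
This includes the case $j<f$, because $s_0=1$. So $\Pi_0$ acts as $Z$ on one half of the class $\alpha$ and trivially on the other, and it serves for $\pm X_{[\alpha]}$. For the other three types, conjugate $\Pi_0$ by Hadamard gates on the sites congruent to $\alpha$ modulo $4$. The result acts as $X$ on one half of the class, trivially on the other, and diagonally on the class $\alpha+1$.
\end{proof}

\begin{proposition}\label{prop:ideal}
Let $V_1=V_2=0$. For every generator $A$ of period $p$ and every real $\theta$, the unitary $e^{-i\theta A}$ is exactly a positive word of length $O(p^2)$. Every circuit of $S$ two-qubit gates is exactly a positive word of length $O(Sn^3)$.
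\end{proposition}

\begin{proof}
All coefficients are integers, so $e^{-i\pi H_i}=\pm1$ and any evolution time can be reduced to $[0,\pi)$. We use a spin echo: if $A$ is a sum of commuting Pauli terms and $\Pi$ is a Pauli operator, then
\begin{equation}
e^{-i\theta A/2}\,\Pi\, e^{\pm i\theta A/2}\,\Pi \label{echo}
\end{equation}
is the evolution under those terms of $A$ which anticommute ($+$) or commute ($-$) with $\Pi$.

Take $p=4$, and call a Hamiltonian available if all its evolutions are words of bounded length. Let $\alpha\in\{0,1,2,3\}$, and suppose that $X_{[\beta]}$ is available for $\beta<\alpha$. Then so is $\sum_{\beta\ge\alpha}2^\beta X_{[\beta]}$. Its evolution for time $\pi/2^{\alpha+1}$ is the operator $x_\alpha=\prod_{j\equiv\alpha}X_j$. An echo of $H_2$ with $x_\alpha$ makes
\[
R_\alpha=Z_{[\alpha]}+4M_{[\alpha]}+2B_{[\alpha-1]}+2B_{[\alpha]}
\]
available, and $e^{-i\pi R_\alpha/2}=\prod_{j\equiv\alpha}Z_j$. An echo of $H_1$ with this operator gives $X_{[\alpha]}$. Hence all four $X_{[\alpha]}$ are available. An echo of $R_\alpha$ with $x_{\alpha+1}$ gives $B_{[\alpha]}$, and subtraction gives $Z_{[\alpha]}+4M_{[\alpha]}$. The evolution of the latter for time $\pi/4$ is $e^{-i\pi Z_{[\alpha]}/4}$. Together with $e^{-i\pi X_{[\alpha]}/4}$, this conjugates $X_{[\alpha]}$ into $Z_{[\alpha]}$. A last subtraction gives $M_{[\alpha]}$.

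Let $L(p)$ bound the length at periods up to $p$. Lemma~\ref{lem:split} and \eq{echo} give $L(2p)\le2L(p)+O(d\,L(d))$, with $d\le\min(p,3\sqrt p)$. By induction $L(p)=O(p^2)$. Once $p\ge n$, the generators include every individual $X_j$, $Z_j$ and $Z_jZ_{j+1}$. A gate on neighbouring qubits takes $O(1)$ of their evolutions, and a gate on distant qubits takes $O(n)$.
\end{proof}

\section{A Method for Choosing the Switching Times} \label{sec:method}

It remains to make $\tilde H_1$ and $\tilde H_2$ simulate $H_1$ and $H_2$. We do this in rounds. Each round starts with simulations of the generators of period $p$, having error $\xi$ per qubit, and reduces the error to $\xi^{3/2}$. The surviving errors have longer range, so $p$ must grow from round to round. Two tools are needed first: estimates for the local norms, and a way of combining simulations.

\subsection{Local estimates}

A unitary $Y$ has \emph{spread} $q$ if conjugation by $Y$ enlarges every supporting interval by at most $q$ sites on each side. Evolution under commuting one-site and bond terms has spread $1$, however long it lasts.

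\begin{lemma}\label{lem:est}
Let $0<\delta<\kappa$, and let $U$ have a path of size at most $\sigma\le\delta/12$ in $\|\cdot\|_\kappa$, with integral $F$. Then
\begin{align}
\|[A,A']\|_{\kappa-\delta}&\le(2/\delta)\,\|A\|_\kappa\|A'\|_\kappa, \label{comm}\\
\|UAU^\dagger-A\|_{\kappa-\delta}&\le12(\sigma/\delta)\,\|A\|_\kappa, \label{first}\\
\|UAU^\dagger-A+i[F,A]\|_{\kappa-\delta}&\le60(\sigma/\delta)^2\|A\|_\kappa, \label{second}\\
|U|_{\kappa-\delta}&\le\|F\|_{\kappa-\delta}+24\sigma^2/\delta . \label{magnus}
\end{align}
Conjugation by a unitary of spread $q$ increases $\|\cdot\|_\kappa$ and $|\cdot|_\kappa$ by at most the factor $(2q+1)e^{2\kappa q}$.
\end{lemma}

\begin{proof}
The commutator $[A_I,A'_{I'}]$ vanishes unless $I$ meets $I'$, and is then supported on an interval of at most $|I|+|I'|$ sites. For fixed $I$, the weighted sum over $I'$ is at most $|I|\,\|A'\|_\kappa$, and $|I|e^{-\delta|I|}\le1/(e\delta)$. The cases $x\in I$ and $x\in I'$ therefore contribute at most $2/(e\delta)$ each to the constant in \eq{comm}.

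Apply \eq{comm} $k$ times, with $\delta/k$ in place of $\delta$. The $k$-th term of the Dyson series for $UAU^\dagger$ is then bounded by $(2k\sigma/\delta)^k\|A\|_\kappa/k!\le(2e\sigma/\delta)^k\|A\|_\kappa$. Summing gives Eqs.~(\ref{first}) and (\ref{second}).

Let $F(s)$ and $U(s)$ be the integral and the evolution up to time $s$. Then $e^{iF(s)}U(s)$ is generated by
\[
e^{iF(s)}G(s)e^{-iF(s)}-\int_0^1e^{iyF(s)}G(s)e^{-iyF(s)}\,dy .
\]
By \eq{first}, each of the two terms is within $12(\sigma/\delta)\|G(s)\|_\kappa$ of $G(s)$. Hence $|e^{iF}U|_{\kappa-\delta}\le24\sigma^2/\delta$, which gives \eq{magnus}.

For the last claim, an enlarged interval contains $x$ only if the original one contains one of the $2q+1$ sites nearest to $x$.
\end{proof}

\subsection{Simulating and combining Hamiltonians}

From now on words are evaluated in a \emph{frame} $W$, meaning that $\tilde H_i$ stands for $W^\dagger\tilde H_iW$. Initially $W=1$. The frame belongs to the analysis only, and has no effect on the switching times.

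A \emph{simulator} is a family of words $u(\tau)$, $0\le\tau\le\pi$, obtained from a fixed word $J$ by inserting factors $e^{-i\tau c_k\tilde H_{i_k}}$ at fixed places, with $0\le c_k\le1$. If $y_k$ is the part of $J$ to the left of the $k$-th insertion, then exactly
\begin{equation}
u(\tau)=\Big(\prod_ke^{-i\tau G_k}\Big)J,\qquad G_k=c_k\,y_k\tilde H_{i_k}y_k^{-1}. \label{sim}
\end{equation}
We call the $G_k$ its \emph{pieces}, $\sum_kG_k$ its \emph{Hamiltonian}, $\sum_k\|G_k\|_\kappa$ its \emph{weight}, and $J$ its \emph{residue}.

We treat the two theorems together. In the \emph{signed case} every word has an exact inverse, and all residues will be exactly $1$. In the \emph{positive case} all words must be positive.

A \emph{$(\kappa,p,\xi)$-library} has one simulator for each generator $A$ of period $p$. Its Hamiltonian is $G_A=A+E_A$, and
\begin{equation}
\|E_A\|_\kappa\le\xi,\qquad \text{weight}\le1/\xi,\qquad |J|_\kappa\le\xi^6 .
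\end{equation}
The length of a library is that of its longest simulator. Fix an upper bound $\kb$ on $\kappa$, and set
\begin{equation}
\Gamma=p\,e^{\kb\sqrt p}\quad\text{(signed case)},\qquad
\Gamma=p\,e^{\kb\sqrt p}\,4^p\quad\text{(positive case)}.
\end{equation}

\begin{proposition}[one round]\label{prop:round}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that
\begin{equation}
0<C_0\delta<\kappa,\qquad e^{-\delta p}\le\xi,\qquad \Gamma^{C_0}\le\xi^{-1/2}, \label{hyp}
\end{equation}
and let $p'$ be $p$ or $2p$. From a $(\kappa,p,\xi)$-library of length $L$ in a frame $W$, one obtains a $(\kappa-C_0\delta,\,p',\,\xi^{3/2})$-library of length at most $(4^p/\xi)^{C_0}L$ in a frame $We^{-iF}$, where $\|F\|_{\kappa-C_0\delta}\le\xi^{1/2}$. The new words are formed from the old ones without reference to $V_1$ and $V_2$.
\end{proposition}

In the proof, $x\lesssim y$ means that $x\le\Gamma^Cy$ for an absolute constant $C$, with any norm in $x$ taken at the index $\kappa-C\delta$. An operator of norm $\lesssim y$ is written $\OG(y)$. This notation absorbs constants, powers of $p$, and the cost of conjugating by a unitary of spread $O(\sqrt p)$. It absorbs $1/\delta$, since $\delta p\ge1$, and the norm of any generator. In the positive case it also absorbs $4^p$. Every chain of estimates below has bounded length, so finitely many constants $C$ occur. We take $C_0$ to exceed them all by $3$. The last condition in \eq{hyp} then makes Lemma~\ref{lem:est} applicable to every path of size $\lesssim\xi$.

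\begin{lemma}\label{lem:pulse}
Let $A$ be a sum of commuting one-site and bond terms with $\|A\|_\kappa\lesssim1$, and let $\sigma$ be $\xi$ or $\xi^2$. Suppose that a simulator has Hamiltonian $G=A+\OG(\sigma)$, weight $\lesssim1/\xi$, and residue of size $\lesssim\xi^6$. Then, for $0\le\theta\le\pi$ and $R=\lceil\xi^{-4}\rceil$,
\[
u(\theta/R)^R=D\,e^{-i\theta A},\qquad |D|_\kappa\lesssim\sigma .
\]
\end{lemma}

\begin{proof}
Let $\tau=\theta/R$. The unitary $(\prod_ke^{-i\tau G_k})e^{i\tau A}$ has a path of size $\lesssim\tau/\xi$ and integral $\tau(G-A)$. By \eq{magnus} its size is $\lesssim\tau\sigma+\tau^2/\xi^2\lesssim\xi^4\sigma$. Including the residue, we get $u(\tau)=D_1e^{-i\tau A}$ with $|D_1|_\kappa\lesssim\xi^4\sigma$. So $D$ is the product of the $R$ unitaries $e^{-ik\tau A}D_1e^{ik\tau A}$, and each $e^{-ik\tau A}$ has spread $1$.
\end{proof}

We call this word a \emph{pulse} with error $\lesssim\sigma$. A \emph{composite pulse} is a product of $O(p)$ pulses for generators, arranged in $O(\sqrt p)$ layers, such that the ideal terms within a layer commute. Its ideal partial products have spread $O(\sqrt p)$. Moving all the factors $D$ to the left therefore shows that it too has error $\lesssim\sigma$. Each composite pulse $w$ has an approximate inverse $w'$. In the signed case $w'=w^{-1}$. In the positive case $w'$ is the reversed product with each generator negated, and $|ww'|_\kappa\lesssim\xi$.

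Let $\mathcal G$ be the group of the $4^p$ assignments of $I,X,Y,Z$ to the residues modulo $p$, ignoring phases. Each $g\in\mathcal G$ acts on the chain as a periodic Pauli operator. It is realised by a composite pulse of two layers,
\begin{equation}
\tilde g=D_g\,g,\qquad |D_g|_\kappa\lesssim\xi , \label{pauli}
\end{equation}
where $\tilde 1$ is the empty word. We use two facts repeatedly. Averaging $g\,\Phi\,g$ over $\mathcal G$ turns any operator $\Phi$ on an interval of fewer than $p$ sites into a multiple of the identity. And the terms on longer intervals gain a factor $e^{-\delta p}\le\xi$ when the index of the norm is lowered by $\delta$.

The next lemma is needed only in the positive case, where it takes the place of exact inversion.

\begin{lemma}\label{lem:close}
In the positive case, let $J$ be a positive word with $|J|_\kappa\lesssim\xi$. There is a positive word $J^\sharp$ with $|JJ^\sharp|_\kappa\lesssim\xi^{10}$. Its length is at most $4^{O(p)}$ times the greatest length among $J$ and the $\tilde g$.
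\end{lemma}

\begin{proof}
Suppose that we have positive words $g'$, for $g\ne1$, such that $J$ and all the words $r_g=\tilde gg'$ have size $\lesssim\zeta$, where $\zeta\le\xi$. Initially $g'=\tilde g$ and $\zeta=\xi$ will do. Form the positive words
\begin{equation}
\rho=J\prod_{g\ne1}r_g,\qquad
\Omega=J\prod_{h\ne1}\big(\tilde h\rho h'\big)=J\prod_{h\ne1}\big(\tilde h\rho\tilde h^{-1}\big)r_h .
\end{equation}
Choose paths of size $\lesssim\zeta$ for $J$ and the $r_g$, and let $\Phi$ be the sum of their integrals. By Eqs.~(\ref{first}) and (\ref{pauli}), $\tilde h\rho\tilde h^{-1}$ has a path of size $\lesssim\zeta$ and integral $h\Phi h+\OG(\zeta\xi)$. The remaining factors $J$ and $r_h$ in $\Omega$ supply the term $\Phi$ that belongs to $h=1$. So $\Omega$ has a path of size $\lesssim\zeta$ and integral
\[
\sum_{h\in\mathcal G}h\Phi h+\OG(\zeta\xi)=\OG(\zeta\xi),
\]
by the two facts above. Now \eq{magnus} gives $|\Omega|_\kappa\lesssim\zeta\xi$.

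This estimate holds for every order of the factors $J$ and $\tilde h\rho h'$ in $\Omega$. The order shown begins with $J$, and we take it as the new $J$. An order that begins with $\tilde g\rho g'$ has the form $\tilde gg''$, and we take $g''$ as the new $g'$. We have thus replaced $\zeta$ by $\zeta\xi$, multiplying lengths by $O(16^p)$. Nine such steps prove the lemma.
\end{proof}

\begin{lemma}\label{lem:mix}
Take at most $4^p$ simulators $u_a$, with Hamiltonians $G_a$, weights $\lesssim1/\xi$, and residues of size $\lesssim\xi$. Let $w_a$ be composite pulses, and let $0\le c_a\le1$ with $\sum_ac_a\le2$. Then there is a simulator with Hamiltonian
\[
\sum_ac_a\,w_aG_aw_a^{-1}+\OG(\xi^2),
\]
weight $\lesssim1/\xi$, and residue of size $\lesssim\xi^{10}$.
\end{lemma}

\begin{proof}
The simulator $v_a(\tau)=w_au_a(c_a\tau)w_a'$ has the pieces of $u_a$, scaled by $c_a$ and conjugated by $w_a$. Their total weight, over all $a$, is $\lesssim1/\xi$. In the signed case the residues are $1$, and $\prod_av_a(\tau)$ has exactly the required Hamiltonian.

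In the positive case the residue of $v_a$ has size $\lesssim\xi$. Append to each $v_a$ the word given by Lemma~\ref{lem:close}, which leaves its pieces unchanged, and then take the product. The pieces of $v_a$ are now conjugated by the product of the preceding residues. Any such product has size $\lesssim4^p\xi^{10}\lesssim\xi^{10}$. By \eq{first}, the Hamiltonian changes by $\OG(\xi^9)$.
\end{proof}

\subsection{One round of correction}

We now prove Proposition~\ref{prop:round}, in three steps.

\emph{Step 1: removing terms of the wrong form.}
For a generator $A$ of residue $\alpha$, let $\chi$ be the character of $\mathcal G$ given by $gP_jg=\chi(g)P_j$ for $j\equiv\alpha$. Use Lemma~\ref{lem:mix} to simulate the average of $\tilde g\,G_{\chi(g)A}\,\tilde g^{-1}$ over $\mathcal G$. Fix a path of size $\lesssim\xi$ for each $D_g$, and call its integral $F_g$. Since $g(\chi(g)A)g=A$, Eqs.~(\ref{first}) and (\ref{second}) show that the simulated Hamiltonian is
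\begin{equation}
A-i[F,A]+\avg_g\,gE_{\chi(g)A}\,g+\OG(\xi^2),\qquad F=\avg_gF_g=\OG(\xi). \label{twirl}
\end{equation}
The essential point is that $F$ \emph{is the same for every generator}. A single change of frame, from $W$ to $We^{-iF}$, therefore removes the commutator for all of them. By \eq{first}, this change preserves all our bounds on weights, residues and the errors of existing pulses.

The remaining average equals
\begin{equation}
\tfrac12\avg_g\,g(E_A+E_{-A})g+\tfrac12\avg_g\,\chi(g)\,g(E_A-E_{-A})g . \label{two}
\end{equation}
Terms of $E_{\pm A}$ on intervals of $p$ or more sites contribute $\OG(\xi^2)$. Expand the other terms in Pauli strings. The first average in \eq{two} keeps only the identity, and the second keeps only strings with character $\chi$. A string within fewer than $p$ consecutive sites meets each residue class at most once, so its character determines its letter in each class. For a one-site generator, such a string with character $\chi$ is therefore some $P_j$. For a bond generator it is $Z_jZ_{j'}$ with $j\equiv\alpha$, $j'\equiv\alpha+1$ and $|j-j'|\le p-2$, which forces $j'=j+1$. In the new frame we thus have simulators with Hamiltonians
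\begin{equation}
\hat G_A=A+\Delta_A+\OG(\xi^2),\qquad \Delta_A=\sum_{j\equiv\alpha}\beta_jP_j=\OG(\xi), \label{hat}
\end{equation}
for real numbers $\beta_j$. Moreover $\Delta_{-A}=-\Delta_A$, by \eq{two}.

\emph{Step 2: correcting the coefficients.}
Let $Q=Z_{[\alpha]}$ if $A=\pm X_{[\alpha]}$, and $Q=X_{[\alpha]}$ otherwise. Write $Q=\sum_jQ_j$. Then $Q_j$ anticommutes with $P_j$ and commutes with every other $P_{j'}$.

Apply Lemma~\ref{lem:pulse} to the commuting Hamiltonian $A+\Delta_A$, with $\theta=\pi$. Since $A$ has integer coefficients, the pulse is $w_1=De^{-i\pi\Delta_A}$ with $|D|_\kappa\lesssim\xi^2$. It is also a pulse for $A$ with error $\lesssim\xi$, so Lemma~\ref{lem:mix} may use it. From \eq{hat} and $\Delta_{-Q}=-\Delta_Q$,
\begin{equation}
w_1\hat G_Qw_1^{-1}+\hat G_{-Q}=-i\pi[\Delta_A,Q]+\OG(\xi^2)=-2\pi i\sum_j\beta_jP_jQ_j+\OG(\xi^2). \label{syn}
\end{equation}
Let $w_2$ be a pulse for $e^{i\pi Q/4}$ with error $\lesssim\xi$. The ideal pulse conjugates $P_jQ_j$ into $-iP_j$. The operator in \eq{syn} is already $\OG(\xi)$, so $w_2$ conjugates it into $-2\pi\Delta_A+\OG(\xi^2)$. Lemma~\ref{lem:mix} now gives a simulator with Hamiltonian
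\begin{equation}
G'_A=\hat G_A+\frac1{2\pi}\,w_2\big(w_1\hat G_Qw_1^{-1}+\hat G_{-Q}\big)w_2^{-1}+\OG(\xi^2)=A+\OG(\xi^2).
\end{equation}

\emph{Step 3: doubling the period.}
This step is performed only if $p'=2p$. An evolution under a generator of period $d\le p$ is one layer of $p/d$ evolutions of period $p$. Hence the operator $\Pi$ of Lemma~\ref{lem:split} is realised by a composite pulse $\tilde\Pi$. Built from the simulators of Step 2, it has error $\lesssim\xi^2$. The two Hamiltonians
\[
\tfrac12G'_A+\tfrac12\tilde\Pi\,G'_{\pm A}\tilde\Pi^{-1}
\]
are then the two halves of $A$, up to $\OG(\xi^2)$. Lemma~\ref{lem:mix} simulates them.

The final simulators have errors $\lesssim\xi^2$, weights $\lesssim1/\xi$, and residues of size $\lesssim\xi^{10}$. By \eq{hyp} these are at most $\xi^{3/2}$, $\xi^{-3/2}$ and $\xi^9$, as the new library requires. Likewise $\|F\|_{\kappa-C_0\delta}\le\xi^{1/2}$. A composite pulse multiplies lengths by $O(p\,\xi^{-4})$, and Lemma~\ref{lem:mix} multiplies them by $4^{O(p)}$. These operations are nested a bounded number of times. This proves Proposition~\ref{prop:round}.\hfill$\square$

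\subsection{Iteration}

We can now prove Theorems~\ref{thm:signed} and \ref{thm:pos}. Let $K\ge1$ be the number of rounds, to be chosen below. Put
\begin{equation}
\kb=\mu/2\quad\text{(signed case)},\qquad \kb=450\,C_0^2K\quad\text{(positive case)}.
\end{equation}
Let $m$ be a large constant. For $0\le k\le K$ define
\begin{equation}
m_k=m(3/2)^k,\quad \xi_k=e^{-\kb m_k},\quad
\gamma_k=\min\big\{(9/8)^k,\,(9/8)^{K-k},\,K\big\},\quad \delta_k=\frac{\kb}{40C_0\gamma_k}.
\end{equation}
Let $p_k$ be the least power of two that is at least $40C_0\gamma_km_k$. Let $\kappa_0=\kb$ and $\kappa_{k+1}=\kappa_k-C_0\delta_k$.

\emph{The hypotheses hold in every round.}
Since $\sum_k1/\gamma_k\le9+9+2$, all the $\kappa_k$ are at least $\kb/2$. Successive values of $\gamma_km_k$ have a ratio between $4/3$ and $27/16$, so $p_{k+1}$ is $p_k$ or $2p_k$. By the choice of $p_k$ we have $e^{-\delta_kp_k}\le\xi_k$. Also $p_k\le80C_0m(27/16)^k$, and $\sqrt{27/16}<3/2$. So for large enough $m$,
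\[
C_0\big(\log p_k+\kb\sqrt{p_k}\big)\le\kb m_k/4\qquad\text{for all }k .
\]
In the positive case we have in addition $C_0p_k\log4\le80C_0^2Km_k\log4\le\kb m_k/4$. Hence \eq{hyp} holds for $0\le k\le K$. We also take $m$ so large that $\sum_k\xi_k^{1/2}\le\eta$ and $1/\xi_0\ge10e^{2\kb}$. The choice of $m$ depends only on $\eta$ and, in the signed case, on $\mu$. In particular $p_0$ is a constant.

\emph{The first library.}
At period $p_0$, the Hamiltonians $H_1$ and $H_2$ are sums of the components $2^{\alpha\bmod4}X_{[\alpha]}$, $Z_{[\alpha]}+4M_{[\alpha]}$ and $2B_{[\alpha]}$. These have distinct nontrivial characters. Averaging $gH_ig$ over the $g\in\mathcal G$ with $\chi(g)=\pm1$ therefore gives plus or minus the component with character $\chi$. Hadamard gates turn $\pm X_{[\alpha]}$ into $\pm Z_{[\alpha]}$, and $\pm M_{[\alpha]}=\frac14[\pm(Z_{[\alpha]}+4M_{[\alpha]})+(\mp Z_{[\alpha]})]$. So every generator has the form
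\[
A=\sum_ac_aY_aH_{i_a}Y_a^\dagger,\qquad c_a\ge0,\quad\sum_ac_a\le1,
\]
with boundedly many terms, where each $Y_a$ is a $p_0$-periodic product of one-qubit unitaries. Let $w_a$ be the word that Proposition~\ref{prop:ideal} gives for $Y_a$. Let $w_a'$ be its exact inverse in the signed case, and the word for $Y_a^\dagger$ in the positive case. Our simulator is $\prod_aw_ae^{-i\tau c_a\tilde H_{i_a}}w_a'$, and its length $L_0$ is bounded by a constant.

If $V_1=V_2=0$, this simulator has Hamiltonian $A$, residue $1$, and weight at most $9e^{2\kb}$. Now let $\|V_i\|_{2\kb}\le\lambda'$. In the interaction picture, $e^{-it\tilde H_i}=De^{-itH_i}$, where $D$ is generated by conjugates of $\pm V_i$ under unitaries of spread $1$. Every initial segment of the residue is thus its ideal value multiplied by a unitary $D'$ with $|D'|_{2\kb}\le\lambda'e^{C(1+\kb)}$, where $C$ depends only on $L_0$. Apply \eq{first} with $\delta=\kb$. We obtain a $(\kb,p_0,\xi_0)$-library provided that $\lambda'$ is below a positive constant in the signed case, or below $e^{-C'\kb}$, for a constant $C'$, in the positive case.

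\emph{The last library.}
After $K$ rounds we have a $(\kappa_K,p_K,\xi_K)$-library in a frame $W$ with $|W|_{\kb/2}\le\sum_k\xi_k^{1/2}\le\eta$. The bound $\gamma_k\le(9/8)^{K-k}$ gives
\[
\sum_{k\le K}p_k\le80C_0m_K\sum_{k\le K}(3/4)^{K-k}\le320\,C_0m_K,\qquad
\sum_{k\le K}\log(1/\xi_k)\le3\log(1/\xi_K).
\]
The length of the last library is therefore at most $L_0\prod_k(4^{p_k}/\xi_k)^{C_0}=\poly(1/\xi_K)$.

\emph{Running the circuit.}
By Proposition~\ref{prop:ideal}, $U$ is a product of at most $\ell=O(Sn^3)$ ideal factors $e^{-itH_i}$. Each factor is a product of at most $3p_K$ commuting evolutions under generators of period $p_K$, with angles that can be reduced to $[0,\pi)$. Replace each of these by its pulse from the last library. By Lemma~\ref{lem:pulse} and \eq{hyp}, the pulses for one factor have total error at most $n\xi_K^{1/2}$ in operator norm. The resulting word $w$ obeys
\[
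\|W^\dagger wW-U\|\le\ell n\,\xi_K^{1/2}.
\]
Let $K\ge1$ be least such that $\xi_K\le(\epsilon/\ell n)^2$. This gives \eq{goal}. In either case, raising $K$ by one at most triples $\log(1/\xi_K)$. So $1/\xi_K$, and with it the length of $w$, is $\poly(nS/\epsilon)$.

In the signed case $2\kb=\mu$, and the condition on $\lambda'$ does not involve $K$. This proves Theorem~\ref{thm:signed}. In the positive case $\kb=O(\log\log(8nS/\epsilon))$ and $\kb/2\ge1$. A perturbation of range $r$ and strength $\lambda$ has $\|V_i\|_{2\kb}\le e^{2\kb r}\lambda$. It therefore suffices that $\lambda\le e^{-(C'+2r)\kb}$, which proves Theorem~\ref{thm:pos}.\hfill$\square$

\section{The Change of Basis} \label{sec:basis}

The unitary $W$ is close to the identity locally, but it need not be close in operator norm. We give two ways of dealing with it. Both apply in the setting of Theorem~\ref{thm:signed}, with $\nu=\mu/4$, and in that of Theorem~\ref{thm:pos}, with $\nu=1$ and a larger exponent $c$. We take $\eta=\min(1,\nu/20)$. We use the fact that any unitary on $b$ qubits is a circuit of $2^{O(b)}$ two-qubit gates, with no ancillas \cite{BBC95}.

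\begin{corollary}\label{cor:known}
If the switching times may depend on $V_1$ and $V_2$, then there is a word $w$ of length $\poly(nS/\epsilon)$ with $\|w-U\|\le\epsilon$.
\end{corollary}

\begin{proof}
Any $W$ with $|W|_\nu\le1$ has a path of size at most $2$. Cut the path into $R$ parts of equal size, and decompose the integral of each part as $\sum_I\Phi_I$. Replace that part by $\prod_{|I|\le b}e^{-i\Phi_I}$. The total error in operator norm is $O(n^2/R+ne^{-\nu b})$. With $R=O(n^2/\epsilon)$ and $b=O(\log(n/\epsilon))$, we obtain a circuit $W_1$ within $\epsilon/3$ of $W$. It has at most $S_1=\poly(n/\epsilon)$ gates, and this bound does not depend on $W$. Now invoke the theorem with size $S+2S_1$ and accuracy $\epsilon/3$. This fixes $W$, and we run the circuit $W_1^\dagger UW_1$.
\end{proof}

In the signed case, this gives the ball of efficiently universal pairs promised in the Introduction. If the perturbation is unknown, then $W$ appears as a weak error in preparation and readout, and it can be corrected inside the circuit. For the preparation we use reversible compression, following Schulman and Vazirani \cite{SV99}.

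\begin{corollary}\label{cor:unknown}
Let a circuit of $S$ gates act on $q$ qubits prepared in $|0\rangle$, and output one measured bit. Its output distribution can be reproduced to within $\epsilon$ on a chain of $n=2q+O(\log(q/\epsilon))$ qubits, without knowledge of $V_1$ and $V_2$. One prepares $|0\rangle^{\otimes n}$, applies a word of length $\poly(qS/\epsilon)$, measures a block of qubits in the computational basis, and takes the majority.
\end{corollary}

\begin{proof}
Let $N$ count the ones in a block of $b$ qubits. Conjugate a path for $W$ by $e^{\nu N}$. Terms that miss the block are unchanged and remain Hermitian. Each other term grows in norm by at most $e^{\nu|I|}$, so together they have norm at most $b\|G(s)\|_\nu$. Hence $\|e^{\nu N}We^{-\nu N}\|\le e^{\eta b}$. If $\phi$ is a state with $N=0$, Markov's inequality shows that in the state $W\phi$
\begin{equation}
\Pr[N\ge b/10]\le e^{-\nu b/5}\|e^{\nu N}W\phi\|^2\le e^{2\eta b-\nu b/5}\le e^{-\nu b/10}. \label{tail}
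\end{equation}
The same bound holds for $W^\dagger$, and with zeros and ones exchanged.

Take $b=O(\log(q/\epsilon))$ even, and let $n$ be the least multiple of $b$ that is at least $2(q+b)$. Divide the chain into blocks of $b$ qubits. In the frame $W$ the initial state is $W^\dagger|0\rangle^{\otimes n}$. By \eq{tail}, every block has fewer than $b/10$ ones, except with probability $(n/b)e^{-\nu b/10}$. A block has at most $2^{b/2}$ such strings, so some permutation of its basis states maps them all to strings that begin with $b/2$ zeros. This permutation costs $2^{O(b)}=\poly(q/\epsilon)$ gates.

Our circuit applies the permutation to every block, runs the given computation on $q$ of the cleaned qubits, and copies the output bit to $b$ more of them, which it moves into one block. Up to a small error, the final physical state is $W(\phi_0+\phi_1)$, where the block holds $x^b$ in $\phi_x$. By \eq{tail}, the component of $W\phi_x$ with the wrong majority has norm at most $e^{-\nu b/20}$. For a large enough constant in $b$, all these errors add up to at most $\epsilon/2$. We run the circuit to accuracy $\epsilon/4$.
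\end{proof}

\section{Open Problem and Conclusion} \label{sec:end}

Two 2-local Hamiltonians with small integer coefficients can correct their own static errors, whatever the form of those errors, at polynomial cost. In the control model of Hill and Haselgrove this works for perturbations of inverse-polylogarithmic strength. With reversible controls it works below a constant threshold.

The result has limits. The errors must be static, so decoherence is not covered, and the switching times must be accurate to inverse-polynomial precision. We have not optimised the threshold or the degree of the polynomial, and we do not suggest that either is practical.

We have not obtained a constant threshold for positive words. The obstacle in our method is Lemma~\ref{lem:close}. It cancels errors by adding $4^p$ conjugates of them, whereas Step 1 averages them. This costs a fixed amount of the decay rate $\kappa$ in each of the $O(\log\log(nS/\epsilon))$ rounds. It is an open problem whether this loss can be avoided, or whether forward evolution alone is really less tolerant of error.

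\end{document}
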